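\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\Id}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}(d)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Whom}{W_{\mathrm{hom}}}
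\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\begin{frontmatter}
\title{Global Lipschitz Estimates and Quantitative Homogenization for Finite Elasticity with Rigid Inclusions and Incompressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a hyperelastic body, compressible or incompressible, that contains an $\eps$-periodic array of rigid and deformable inclusions and is loaded by dead tractions or by a boundary displacement. The stored energy is frame indifferent, smooth near the rotations, and bounded below by a multiple of the squared distance to them. No convexity and no upper bound are assumed. Below a load threshold independent of $\eps$, we prove that global minimizers exist, that each of them is an equilibrium with bounded stress and pressure, and that its gradient is uniformly close to a rotation up to the boundary. The boundary data need not be adapted to the microstructure. The homogenized energy is given near the rotations by a single-cell formula, and the homogenization error is $O(\eps^{1/2})$. The proof rests on a uniform linear estimate in a Banach algebra of fields having Dini mean oscillation modulo periodic fields. We obtain it by localizing the equation with a divergence-free extension of the stress.
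\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Geometric setting and the variational problem}

Fix $d\ge2$ and $q\in(d,\infty)$, and write $\MM=\R^{d\times d}$. The body occupies a bounded connected smooth domain $\Omega\subset\R^d$ with outer normal $n$. The period cell $Y=[-1/2,1/2)^d$ contains a rigid inclusion $D$ and a deformable inclusion $K$. Each is either empty or a smooth domain with connected boundary, and their closures are disjoint subsets of the interior of $Y$. For $0<\eps\le1$, a cell $\eps(k+Y)$, $k\in\mathbb Z^d$, is called \emph{complete} if it lies in $\Omega$. We denote by $D_\eps$ and $K_\eps$ the unions of $\eps(k+D)$ and of $\eps(k+K)$ over the complete cells.

The matrix and the deformable inclusions have Borel stored energies $W_0,W_1:\T^d\times\MM\to[0,\infty]$. We assume, for $i=0,1$ and some $c_0>0$:
\begin{itemize}
\item[(W1)] $W_i(y,RF)=W_i(y,F)$ for $R\in\SO$, and $W_i(y,\Id)=0$.
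\item[(W2)] $W_i(y,F)\ge c_0\dist^2(F,\SO)$.
\item[(W3)] Either both $W_i$ are smooth near $\T^d\times\SO$ (the \emph{compressible} case), or both are infinite for $\det F\ne1$ and smooth near $\T^d\times\SO$ on $\{\det F=1\}$ (the \emph{incompressible} case).
\end{itemize}
Let $W$ be the periodic integrand equal to $W_0$ on $Y\setminus(D\cup K)$ and to $W_1$ on $K$, and given on $D$ by
\[
W(y,F)=0\ \text{ if }F\in\SO,\qquad W(y,F)=\infty\ \text{ otherwise}.
\]
Set $W_\eps(x,F)=W(x/\eps,F)$ in complete cells and $W_\eps(x,F)=W_0(x/\eps,F)$ in the rest of $\Omega$. The subscript $\eps$ has the same meaning for every periodic function defined phase by phase. We minimize
\begin{equation}\label{energy}
\cI_\eps(v)=\int_\Omega W_\eps(x,\nabla v)\,dx-\ell(v),\qquad v\in\mathcal A,
\end{equation}
under one of two boundary conditions. The number $h$ measures the size of the data.

\smallskip\noindent\textbf{(T) Pure traction.} Here $V=H^1(\Omega;\R^d)$, $\mathcal A=\{v\in V:\int_\Omega v=0\}$, and
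\[
\ell(v)=\int_\Omega f\cdot v+\int_{\partial\Omega}g\cdot v,\qquad
h=\norm f_{L^q(\Omega)}+\norm g_{W^{1-1/q,q}(\partial\Omega)}.
\]
The total force $\int_\Omega f+\int_{\partial\Omega}g$ vanishes. The total torque is arbitrary.

\smallskip\noindent\textbf{(D) Displacement.} Here $V=H^1_0(\Omega;\R^d)$, $\mathcal A=x+b+V$, and
\[
\ell(v)=\int_\Omega f\cdot v,\qquad h=\norm f_{L^q(\Omega)}+\norm b_{W^{2,q}(\Omega)}.
\]
In the incompressible case we require $\int_\Omega\det(\Id+\nabla b)=|\Omega|$.

\smallskip
Near $\SO$ put $\widetilde W=0$ on $D$. Outside $D$ put $\widetilde W=W$ in the compressible case and $\widetilde W(y,F)=W(y,(\det F)^{-1/d}F)$ in the incompressible case. We call $v$ an \emph{equilibrium} with pressure $p$ (zero in the compressible case) if
\begin{equation}\label{equil}
\int_{\Omega\setminus D_\eps}\big(D_F\widetilde W_\eps(x,\nabla v)+p\cof\nabla v\big):\nabla\varphi=\ell(\varphi)
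\end{equation}
for every $\varphi\in V$ that has the form $a+\Theta v$, with $\Theta$ skew, on each rigid inclusion. This includes the balance of force and torque for each particle.

\subsection{Motivation and background}

The main example is a filled rubber: rigid particles in the incompressible neo-Hookean matrix $W_0=\frac\mu2(|F|^2-d)$, $\det F=1$. It satisfies (W2) because $\lambda^2-1-2\log\lambda\ge(\lambda-1)^2$ for each singular value $\lambda$.

For integrands with two-sided polynomial growth, Braides \cite{Braides} and M\"uller \cite{Muller} showed that the homogenized energy is given by the multi-cell formula
\begin{equation}\label{multicell}
\Whom(F)=\inf_{k\in\mathbb N}\ \inf_{\psi\in H^1_{\rm per}(kY)}\fint_{kY}W(y,F+\nabla\psi)\,dy,
\end{equation}
with the Sobolev exponent matching the growth. Because of buckling, one cell does not suffice in general \cite{Muller,GMT}. Such growth conditions exclude both rigidity and incompressibility. Stiff inclusions were considered by Braides and Garroni \cite{BG}. For incompressible materials, Ruf and Sch\"affner \cite{RS} proved a $\Gamma$-limsup inequality and left the matching lower bound open.

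The closest nonlinear results are those of Neukamm and Sch\"affner on small loads. For compressible energies growing at least like $|F|^d$, they proved the single-cell formula near $\SO$ and an $O(\eps^{1/2})$ error estimate for almost minimizers of the displacement problem \cite{NS18}. In \cite{NS19} they treated discontinuous composites and obtained a uniform Lipschitz estimate for minimizers with well-prepared boundary data. Their method adds a multiple of $\det F$ to the energy and replaces the sum by a convex function. It needs $W$ to be finite near $\SO$, and it needs the boundary condition to fix $\int\det\nabla v$. Thus general boundary data, tractions, rigid particles and incompressibility are not covered by their Lipschitz theory.

For fixed $\eps$, equilibria can be constructed in $W^{2,q}$ by the implicit function theorem \cite{Stoppelli,Valent,LeDret}. In a composite the $W^{2,q}$ norm of the solution is of order $h/\eps$, so this gives no range of loads that survives homogenization. The problem solved here is to obtain regular minimizers of \eqref{energy} for loads of a fixed size as $\eps\to0$.

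In the linear theory, uniform Lipschitz estimates go back to Avellaneda and Lin \cite{AL} and, for Neumann problems, to Kenig, Lin and Shen \cite{KLS}. Duerinckx and Gloria \cite{DG} developed the interior theory for rigid particles. Recently Liu and Du \cite{LD} proved a global Lipschitz estimate for the linear traction problem with rigid inclusions, and Wang \cite{Wang} treated Lam\'e--Stokes systems. The localization idea of \cite{LD} is our starting point.

\subsection{Main results}

Constants $c,C,h_0$ depend only on $d,q,\Omega,D,K,W_0,W_1$ unless a further dependence is indicated. They never depend on $\eps$. All results hold in both the compressible and the incompressible case.

\begin{theorem}[Existence and global Lipschitz estimate]\label{thm:lip}
There is $h_0>0$ such that, for $h\le h_0$ and $0<\eps\le1$, the functional $\cI_\eps$ attains its minimum on $\mathcal A$ in both cases {\rm(T)} and {\rm(D)}. Every minimizer $v_\eps$ is an equilibrium with some pressure $p_\eps$, and there is $R_\eps\in\SO$ such that
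\begin{equation}\label{mainlip}
\norm{\nabla v_\eps-R_\eps}_{L^\infty(\Omega)}+\norm{p_\eps}_{L^\infty(\Omega\setminus D_\eps)}\le Ch.
\end{equation}
In particular, $v_\eps$ is bi-Lipschitz and orientation preserving. It is of class $W^{2,q}$ in each phase. In case {\rm(D)} the minimizer is unique and $R_\eps=\Id$.
\end{theorem}

\begin{theorem}[Single-cell formula]\label{thm:cell}
Let $F$ be close enough to $\SO$, with $\det F=1$ in the incompressible case. For every $k$, the inner infimum in \eqref{multicell} is attained at a unique function of zero mean. This function $\chi(\cdot,F)$ is $Y$-periodic and independent of $k$, so
\[
\Whom(F)=\int_YW(y,F+\nabla_y\chi(y,F))\,dy.
\]
Both $\Whom(F)$ and $\chi(\cdot,F)\in W^{1,\infty}(Y)$ depend smoothly on such $F$.
\end{theorem}

Let $\cI_0(v)=\int_\Omega\Whom(\nabla v)-\ell(v)$. (The sublevel sets of $\Whom$ are analytic sets, so the integrand is Lebesgue measurable.) Under pure traction the body can rotate, and minimizers need not be unique. To select one we use the condition that, for some $R_*\in\SO$ and $\nu>0$,
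\begin{equation}\label{nondeg}
h>0\quad\text{and}\quad\ell(R_*x)-\ell(Rx)\ge\nu h|R-R_*|^2\quad\text{for all }R\in\SO.
\end{equation}

\begin{theorem}[Convergence rate]\label{thm:rate}
For $h\le h_0$, the functional $\cI_0$ attains its minimum on $\mathcal A$, and
\[
|\min\cI_\eps-\min\cI_0|\le Ch^2\eps^{1/2}.
\]
Every $L^2$ cluster point of minimizers $v_\eps$, as $\eps\to0$, minimizes $\cI_0$. In case {\rm(D)}, and in case {\rm(T)} under \eqref{nondeg} with $h_0$ and $C$ depending also on $\nu$, the minimizers $v_\eps$ and $v_0$ are unique and
\begin{equation}\label{mainrate}
\norm{v_\eps-v_0}_{L^2(\Omega)}+\big\|\nabla v_\eps-\nabla v_0-\nabla_y\chi(\tfrac\cdot\eps,\nabla v_0)\big\|_{L^2(\Omega)}\le Ch\eps^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Minimality is among all $H^1$ deformations, including cavitating ones. Taking $D=\emptyset$ in the compressible case (D) gives a uniform Lipschitz estimate for arbitrary small boundary data, without the preparation used in \cite{NS19}. Unlike \cite{NS19}, we do not allow inclusions to touch. We make no claim about large loads or about the full $\Gamma$-limit.
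\end{remark}

\subsection{Main contribution}

A perturbative construction needs a Banach algebra on which the linearized solution operator is bounded uniformly in $\eps$. Singular integrals are unbounded on $L^\infty$, and H\"older norms blow up because of the oscillations. We use instead the condition
\[
\sup_{x_0}\int_\eps^1\inf_{G^\#\ \rm periodic}\Big(\fint_{\Omega\cap B_r(x_0)}|G-G^\#(\tfrac\cdot\eps)|^2\Big)^{1/2}\frac{dr}r\le C.
\]
It is a periodic version of the Dini mean oscillation condition of Dong and Kim \cite{DK}. Periodic oscillations do not contribute to it. A bounded boundary layer of width $\eps$ contributes the integrable quantity $(\eps/r)^{1/2}$, so it does not have to be removed by preparing the data. Our main linear result, Theorem~\ref{thm:linear}, says that the solution operator preserves this class.

To prove it we adapt the idea of Liu and Du \cite{LD}. They extend the stress through the particles to a divergence-free field $\widehat\sigma$, following a construction found in \cite{JKO,DG}, and use $\widehat\sigma n$ as an automatically balanced traction on an artificial boundary. We spread this traction into the balanced body force $\widehat\sigma\nabla\eta$, where $\eta$ is a cutoff. The localized field then solves a problem on all of $\Omega$ with $H^1$ slow data. A single two-scale estimate controls the full gradient, the pressure and the particle stresses, under either boundary condition. We also modify the cellwise rigidification of \cite{LD} so that it makes a field affine on each particle, which leaves room for finite rotations.

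\subsection{Strategy of the proof}

We impose rigidity and incompressibility by Lagrange multipliers and linearize at the identity. The localized two-scale estimate gives a one-step decay of the distance to periodic fields, in the manner of \cite{AS,Shen}. Integration over scales yields the linear estimate, and a contraction produces a small Lipschitz solution for each rotation of the load.

Geometric rigidity then shows that every competitor has at least the energy of one of these solutions. For homogeneous bodies, related comparisons between local solutions and minimizers appear in \cite{Zhang,SS}, and the role of the optimal rotation is analyzed in \cite{MM}. The same argument on periodic cubes gives the single-cell formula.

\subsection{Organization of the article}

Section~\ref{sec:lin} treats the homogenization of the linearized problem. Section~\ref{sec:loc} contains the localization, and Section~\ref{sec:lip} the linear Lipschitz estimate. The three main theorems are proved in Section~\ref{sec:nonlin}.

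\section{Quantitative homogenization of the linearized problem}\label{sec:lin}

\subsection{The linearized problem and the cell problem}

Let $\mathbb S\subset\MM$ be the symmetric matrices. Let $\PP=\{0\}$ in the compressible case and $\PP=\R\Id$ in the incompressible case, and let $\pi:\MM\to\PP$ be the orthogonal projection. Put $\pi_y=\pi$ for $y\notin D$ and $\pi_y=\sym$ for $y\in D$. Set
\[
\EE=\MM\times\mathbb S,\qquad\bar\EE=\MM\times\PP,
\]
and write $U=(U',U'')$ for the components of $U\in\EE$. We use $\av\cdot$ for the mean over $Y$ and $\norm\cdot$ for the norm of $L^2(\Omega)$.

For small $U=(Z,\Lambda)$ define the constraint and the Lagrangian by
\begin{gather*}
\cC(y,Z)=\begin{cases}\frac1d(\det(\Id+Z)-1)\,\pi\Id,&y\notin D,\\
\frac12\big((\Id+Z)^T(\Id+Z)-\Id\big),&y\in D,\end{cases}\\
\cL(y,U)=\widetilde W(y,\Id+Z)+\Lambda:\cC(y,Z).
\end{gather*}
For small $Z$, the value $W(y,\Id+Z)$ is finite exactly when $\cC(y,Z)=0$, and it then equals $\cL(y,U)$. Since $\cC(y,Z)=\pi_yZ+O(|Z|^2)$, we have
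\[
D_U\cL(y,U)=\A(y)U+N(y,U),\qquad\A(y)(Z,\Lambda)=(A(y)Z+\pi_y\Lambda,\ \pi_yZ).
\]
Here $A(y)=D_F^2\widetilde W(y,\Id)$, and $N$ is smooth in each phase and vanishes to second order at $U=0$. By (W1) and (W2), $A$ is symmetric, it annihilates skew matrices, and
\begin{equation}\label{coerc}
A(y)Z:Z\ge c|\sym Z|^2\quad\text{whenever }\pi_yZ=0.
\end{equation}

A \emph{multiplier} is a square integrable $\mathbb S$-valued field that is constant on each rigid inclusion and $\PP$-valued elsewhere. We use three spaces:
\begin{itemize}
\item $\cH_\eps$ consists of the pairs $(\nabla u,\Lambda)$, where $u\in V$ is affine on each rigid inclusion and $\Lambda$ is a multiplier;
\item $\cH_0=\nabla V\times L^2(\Omega;\PP)$;
\item $\cH_\#$ consists of the pairs $(Z+\nabla\chi,\Lambda)$, where $Z\in\MM$, $\chi\in H^1(\T^d;\R^d)$ is affine on $D$, and $\Lambda$ is a multiplier on $Y$.
\end{itemize}
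Let $\cZ\subset\bar\EE$ be $\{(\Theta,0):\Theta\text{ skew}\}$ in case (T) and $\{0\}\times\PP$ in case (D). Then $\cZ\subset\cH_\eps\cap\cH_0$ and $\A_\eps\cZ\perp\cH_\eps$. We write $G_\cZ$ for the $L^2(\Omega)$-projection of $G$ onto $\cZ$, and $\cH_\eps^\circ$, $\cH_0^\circ$ for the orthogonal complements of $\cZ$ in $\cH_\eps$, $\cH_0$. Finally,
\[
\cM U=(\av{U'},\pi\av{U''})
\]
is the orthogonal projection of $L^2(Y;\EE)$ onto $\bar\EE\subset\cH_\#$, and $\cH_\#^\circ=\cH_\#\cap\ker\cM$.

\begin{lemma}\label{lem:infsup}
For $G\in L^2(\Omega;\EE)$ there is a unique $\cT_\eps G\in\cH_\eps^\circ$ with $\A_\eps\cT_\eps G+G\perp\cH^\circ_\eps$, and $\norm{\cT_\eps G}\le C\norm G$. The same holds for $\A$ on $\cH_\#^\circ$.
\end{lemma}

\begin{proof}
The space $\cH_\eps^\circ$ is a product of a space of gradients and a space of multipliers. By Brezzi's theorem \cite{Brezzi}, it suffices to show that $A_\eps$ is coercive on the kernel of the constraint and that the constraint has a bounded right inverse.

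If $\nabla u$ belongs to the first factor, then $\pi_{x/\eps}\nabla u$ (with $\pi$ in incomplete cells) belongs to the second. So it vanishes on the kernel, and \eqref{coerc} and Korn's inequality give coercivity.

Now let $\Lambda$ belong to the second factor. In the compressible case put $u_1=0$. Otherwise choose $u_1\in V$ with $\diver u_1=\tr\Lambda$ and $\norm{\nabla u_1}\le C\norm\Lambda$. This is possible in case (D) because $\int\tr\Lambda=0$. On the $k$th rigid inclusion, where $\Lambda=\Lambda_k$, let $w_k$ be $u_1-\Lambda_kx$ minus its mean. Extend $w_k$ to an $H^1_0$ function on the cell, with gradient bounded in $L^2$ by that on the inclusion. In the incompressible case $w_k$ is divergence free on the inclusion. Since $Y\setminus\overline D$ is connected, Bogovskii's operator allows us to make the extension divergence free as well.

Then $u=u_1-\sum_kw_k$ satisfies $\nabla u=\Lambda_k$ on the $k$th inclusion, $\pi\nabla u=\Lambda$ outside $D_\eps$, and $\norm{\nabla u}\le C\norm\Lambda$. In case (T) we subtract the skew part of the mean gradient. The periodic case is identical.
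\end{proof}

Note that $\A_\eps\cT_\eps G+G-G_\cZ$ is orthogonal to all of $\cH_\eps$.

For $\bar U\in\bar\EE$ and $G\in L^2(Y;\EE)$, let $\cS(\bar U,G)\in\bar U+\cH_\#^\circ$ be the solution of the \emph{cell problem} $\A\cS(\bar U,G)+G\perp\cH_\#^\circ$. Define
\[
\bar\A\bar U=\cM\big(\A\cS(\bar U,0)\big),\qquad\overline G=\cM\big(\A\cS(0,G)+G\big).
\]
Then
\begin{equation}\label{cellflux}
\av{(\A\cS(\bar U,G)+G)\cdot\Phi}=(\bar\A\bar U+\overline G)\cdot\cM\Phi\qquad(\Phi\in\cH_\#).
\end{equation}
For a constant $E\in\bar\EE$, the definitions give
\begin{equation}\label{constants}
\cS(0,E)=0,\quad\overline E=E,\quad\cS(0,\A E)=\cS(E,0)-E,\quad\overline{\A E}=\bar\A E.
\end{equation}

\begin{lemma}\label{lem:Abar}
We have $\bar\A(Z,P)=(\bar AZ+P,\pi Z)$, where $\bar A$ is symmetric, annihilates skew matrices, and satisfies $\bar AZ:Z\ge c|\sym Z|^2$ when $\pi Z=0$.
\end{lemma}

\begin{proof}
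By \eqref{cellflux}, $\bar\A\bar U\cdot\bar V=\av{\A\cS(\bar U,0)\cdot\cS(\bar V,0)}$, so $\bar\A$ is symmetric. If $\Theta$ is skew and $P\in\PP$, then $\A(\Theta,P)=(P,0)$ is constant. Hence $\cS((\Theta,P),0)=(\Theta,P)$ and $\bar\A(\Theta,P)=(P,0)$. This gives the stated form.

Let $\pi Z=0$ and $\cS((Z,0),0)=(Z+\nabla\chi,\Lambda)$. Testing with $(0,\pi_y(Z+\nabla\chi))\in\cH_\#^\circ$ shows that $\pi_y(Z+\nabla\chi)=0$. Thus $\bar AZ:Z=\av{A(Z+\nabla\chi):(Z+\nabla\chi)}$, and we conclude by \eqref{coerc} and Jensen's inequality.
\end{proof}

As in Lemma~\ref{lem:infsup}, we obtain a bounded operator $\cT_0:L^2(\Omega;\bar\EE)\to\cH_0^\circ$ defined by $\bar\A\cT_0G+G\perp\cH_0^\circ$.

\subsection{Rigidification and extension of the stress}

Given $Z\in L^2(Y;\MM)$, project $Z-\fint_DZ$ orthogonally onto the gradients in $L^2(D;\MM)$. Take the potential of zero mean and extend it by a fixed bounded operator to $\mathcal QZ\in H^1_0(Y;\R^d)$. Define
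\[
\Pi(Z,M)=\Big(Z-\nabla\mathcal QZ,\ 1_D\fint_DM+1_{Y\setminus D}\,\pi M\Big).
\]
This operator is bounded on $L^2(Y;\EE)$ and satisfies $\cM\Pi=\cM$. It fixes $(Z,M)$ whenever $Z$ is constant on $D$ and $M$ is a multiplier. If $Z$ is a gradient, the first component of $\Pi(Z,M)$ is a gradient that is constant on $D$.

Let $\Pi_\eps$ act as the rescaled $\Pi$ in each complete cell, and as $(Z,M)\mapsto(Z,\pi M)$ elsewhere. It is uniformly bounded on $L^2$, maps $\nabla V\times L^2(\Omega;\mathbb S)$ into $\cH_\eps$, and fixes $\cH_\eps$. Its adjoint extends the stress through the particles.

\begin{lemma}[Divergence-free extension]\label{lem:ext}\leavevmode
\begin{enumerate}
\item[\rm(i)] If $\Sigma\in L^2(\Omega;\EE)$ is orthogonal to $\cH_\eps$, then $\Pi_\eps^*\Sigma=(\widehat\sigma,0)$, where $\int_\Omega\widehat\sigma:\nabla\varphi=0$ for all $\varphi\in V$. On each cell, the $L^2$ norm of $\widehat\sigma$ is at most $C$ times that of $\Sigma$.
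\item[\rm(ii)] If $\Sigma=\A\cS(\bar U,G)+G$, then $\Pi^*\Sigma=\bar\A\bar U+\overline G+(\beta,0)$, where $\beta$ is periodic, divergence free, and of zero mean.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $\varphi\in V$ and $M\in L^2(\Omega;\mathbb S)$ we have $\int\Pi_\eps^*\Sigma\cdot(\nabla\varphi,M)=\int\Sigma\cdot\Pi_\eps(\nabla\varphi,M)=0$. This proves (i). For (ii), apply \eqref{cellflux} to $\Pi(Z+\nabla\varphi,M)$, with $Z\in\MM$, $\varphi$ periodic and $M$ arbitrary, and use $\cM\Pi=\cM$.
\end{proof}

\subsection{Preliminaries}\label{sec:prelim}

We use the classical regularity theory for the system
\[
\diver(A\nabla u+P+G')=0,\qquad\pi(\nabla u+G'')=0,\qquad P\in\PP,
\]
where $A$ is smooth and has the properties listed in Lemma~\ref{lem:Abar}. It is elliptic in the sense of Agmon, Douglis and Nirenberg. The Dirichlet condition, the traction condition, and the transmission conditions across a smooth interface are complementing, because a decaying solution of a frozen half-space problem has zero energy. This gives the following estimate \cite{ADN,GM}.

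\smallskip\noindent\textbf{(R)} \emph{Let $k\ge1$ and $2\le s<\infty$. For a weak solution on a smooth patch, $(\nabla u,P)$ is of class $W^{k,s}$ on a smaller patch, on each side of the interface. Its norm is bounded by a constant times the sum of its $L^2$ norm, the $W^{k,s}$ norms of $G$, and the $W^{k-1/s,s}$ norm of the traction or of the tangential gradient of the Dirichlet datum.}

\smallskip
Let $\mathcal B$ be the Banach algebra of bounded periodic fields that are of class $W^{1,q}$ on $\T^d\setminus(\overline D\cup\partial K)$. Elements of $\cH_\#$ are constant on $D$, so the displacement has affine Dirichlet data on $\partial D$. Therefore (R) gives, for $s=2,q$,
\begin{equation}\label{reg}
\norm{\cT_0G}_{W^{1,s}(\Omega)}\le C\norm G_{W^{1,s}(\Omega)},\qquad
\norm{\cS(\bar U,G)}_{\mathcal B}\le C(|\bar U|+\norm G_{\mathcal B}).
\end{equation}

For a function $Z(x,y)$ that is periodic in $y$, define
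\[
[Z]_\eps(x)=\fint_\square Z(x',x/\eps)\,dx'\quad\text{for $x$ in a complete cell }\square,
\]
and $[Z]_\eps=0$ elsewhere. Then $\A_\eps[Z]_\eps=[\A Z]_\eps$, and likewise for $\Pi_\eps$ and $\Pi_\eps^*$. For $\eps\le r\le1$ put
\[
\cN_r(Z)=\norm Z_{L^2(\Omega\times Y)}+r\norm{\nabla_xZ}_{L^2(\Omega\times Y)}.
\]
Let $O_t$ be the boundary layer of width $t$ in $\Omega$. The trace inequality $\int_{O_t}|z|^2\le Ct\int_\Omega(|z|^2+|z||\nabla z|)$ gives
\begin{equation}\label{layer}
\norm Z_{L^2(O_{C\eps}\times Y)}\le C(\eps/r)^{1/2}\cN_r(Z).
\end{equation}
Suppose that $|Z(x,y)|\le|z(x)|$ and $|Z(x,y)-Z(x',y)|\le|z(x)-z(x')|$ for some vector function $z\in H^1(\Omega)$. Then \eqref{layer} and Poincar\'e's inequality on each cell yield
\begin{equation}\label{eval}
\norm{[Z]_\eps-Z(\cdot,\cdot/\eps)}\le C(\eps/r)^{1/2}\cN_r(z).
\end{equation}

\begin{lemma}\label{lem:divcurl}
{\rm(i)} Let $\psi\in H^1(\Omega;H^1(\T^d))$ have zero mean in $y$. There is $\psi^\eps\in H^1_0(\Omega)$, depending linearly on $\psi$, such that
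\[
\norm{\psi^\eps}\le C\eps\,\cN_r(\nabla_y\psi),\qquad
\norm{\nabla\psi^\eps-[\nabla_y\psi]_\eps}\le C(\eps/r)^{1/2}\cN_r(\nabla_y\psi).
\]
{\rm(ii)} If $\beta(x,\cdot)$ is divergence free with zero mean, then for all $\varphi\in H^1(\Omega;\R^d)$,
\[
\Big|\int_\Omega[\beta]_\eps:\nabla\varphi\Big|\le C(\eps/r)^{1/2}\cN_r(\beta)\norm{\nabla\varphi}.
\]
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty((-1,1)^d)$ with $\sum_k\vartheta(\cdot-k)=1$. Put $\psi_k=\fint_{\eps(k+Y)}\psi(x',\cdot)\,dx'$ and
\[
\psi^\eps(x)=\eps\sum_{\eps(k+3Y)\subset\Omega}\vartheta(x/\eps-k)\,\psi_k(x/\eps).
\]
The first bound is immediate. On a cell $\eps(l+Y)$ whose neighbors all occur in the sum,
\[
\nabla\psi^\eps-[\nabla_y\psi]_\eps=\sum_k\nabla_y\big(\vartheta(\cdot-k)(\psi_k-\psi_l)\big)(x/\eps).
\]
By Poincar\'e's inequality, the $L^2$ norm of this field on the cell is at most $C\eps\norm{\nabla_x\nabla_y\psi}_{L^2(\eps(l+3Y)\times Y)}$. The other cells lie within distance $C\eps$ of $\partial\Omega$, and \eqref{layer} applies. This proves (i).

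For (ii), use the flux corrector \cite[Proposition 3.1.1]{Shen}: we have $\beta_{ij}=\partial_{y_l}\Psi_{ijl}$ with $\Psi_{ijl}=-\Psi_{ilj}$, and $\beta\mapsto\Psi$ is linear and bounded from $L^2(Y)$ to $H^1(\T^d)$. By skew-symmetry, $\int\partial_l\Psi^\eps_{ijl}\,\partial_j\varphi_i=0$. Now apply (i) to $\Psi$.
\end{proof}

\subsection{$H^1$-convergence rate}

\begin{proposition}\label{prop:twoscale}
Let $G^0\in H^1(\Omega;L^2(Y;\EE))$, $\bar U=\cT_0\overline{G^0}$, and $U^0(x,\cdot)=\cS(\bar U(x),G^0(x,\cdot))$. For $G\in L^2(\Omega;\EE)$ and $\eps\le r\le1$,
\[
\norm{\cT_\eps G-[U^0]_\eps}\le C\norm{G-[G^0]_\eps}+C(\eps/r)^{1/2}\cN_r(G^0).
\]
\end{proposition}

\begin{proof}
Put $\omega=(\eps/r)^{1/2}\cN_r(G^0)$. By \eqref{reg} and $r\le1$, we have $\cN_r(\bar U)+\cN_r(U^0)\le C\cN_r(G^0)$. Write $U^0=(\nabla\bar u+\nabla_y\chi,\Lambda^0)$ and set
\[
\widetilde U=\Pi_\eps\big(\nabla(\bar u+\chi^\eps),[\Lambda^0]_\eps\big)\in\cH_\eps.
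\]
Since $\Pi_\eps$ fixes $[U^0]_\eps$, Lemma~\ref{lem:divcurl}(i) and \eqref{eval} give $\norm{\widetilde U-[U^0]_\eps}\le C\omega$. The fields $[U^0]_\eps$ and $[\bar U]_\eps$ have the same projection onto $\cZ$, and $\bar U_\cZ=0$. Hence $\norm{\widetilde U_\cZ}\le C\omega$.

Let $\Sigma^0=\A U^0+G^0$, $\bar\Sigma=\bar\A\bar U+\overline{G^0}$, and $\Phi=(\nabla\varphi,M)\in\cH_\eps^\circ$. By $\Pi_\eps\Phi=\Phi$ and Lemmas~\ref{lem:ext}(ii) and \ref{lem:divcurl}(ii),
\[
\int[\Sigma^0]_\eps\cdot\Phi=\int[\bar\Sigma]_\eps\cdot\Phi+\int[\beta]_\eps:\nabla\varphi=\int\bar\Sigma\cdot\Phi+O(\omega\norm\Phi).
\]
The last integral equals $\int\bar\Sigma\cdot(\nabla\varphi,\pi M)$, which vanishes because $(\nabla\varphi,\pi M)\in\cH_0^\circ$. Therefore
\[
\Big|\int\A_\eps(\cT_\eps G-\widetilde U+\widetilde U_\cZ)\cdot\Phi\Big|\le C\big(\norm{G-[G^0]_\eps}+\omega\big)\norm\Phi,
\]
and Lemma~\ref{lem:infsup} completes the proof.
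\end{proof}

\section{Equilibrated localization and local homogenized approximation}\label{sec:loc}

Fix $x_0\in\overline\Omega$, and write
\[
B_r=B_r(x_0),\qquad\Omega_r=\Omega\cap B_r,\qquad|G|_r=\Big(\fint_{\Omega_r}|G|^2\Big)^{1/2}.
\]
There is $\kappa_1\ge8\sqrt d$ with the following property. For $\kappa_1\eps\le r\le1$, the set $\Omega_r$ contains at least $c(r/\eps)^d$ complete cells, meets at most $C(r/\eps)^d$ cells, and meets at most $C(r/\eps)^{d-1}$ incomplete ones. In particular, for periodic $G^\#$,
\begin{equation}\label{count}
c\norm{G^\#}_{L^2(Y)}\le|G^\#(\tfrac\cdot\eps)|_r\le C\norm{G^\#}_{L^2(Y)},
\end{equation}
and the incomplete cells contribute at most $C(\eps/r)^{1/2}\norm{G^\#}_{L^2(Y)}$ to the middle term.

For $\varphi\in V$, put $a(\varphi)=0$ if we are in case (D) and $B_r\not\subset\Omega$. Otherwise put $a(\varphi)=\fint_{\Omega_r}\varphi$. Then $\eta\,a(\varphi)\in V$ for every $\eta\in C_c^\infty(B_r)$. There is $r_0=r_0(\Omega)\le1/3$ such that
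\begin{equation}\label{poinc}
\norm{\varphi-a(\varphi)}_{L^2(\Omega_r)}\le Cr\norm{\nabla\varphi}_{L^2(\Omega_{3r})}\qquad(r\le r_0).
\end{equation}

\subsection{Local homogenized approximation}

\begin{proposition}\label{prop:local}
Let $U\in\cH_\eps$ and $G\in L^2(\Omega;\EE)$ satisfy $\A_\eps U+G\perp\cH_\eps$. Let $\kappa_1\eps\le r\le r_0$ and $G^\#\in L^2(Y;\EE)$, and put
\[
m=|U|_{3r}+|G|_{3r}+\norm{G^\#}_{L^2(Y)}.
\]
There are $\bar U\in\cH_0$ and a constant $E\in\bar\EE$, with $|E|+r^{-d/2}\cN_r(\bar U)\le Cm$, such that
\begin{equation}\label{localhom}
\int_\Omega(\bar\A\bar U+E)\cdot(\nabla\varphi,M)=0
\end{equation}
for all $\varphi\in V$ and $M\in L^2(\Omega;\PP)$ supported in $B_{r/2}$, and
\begin{equation}\label{localerr}
\big|U-[\cS(\bar U,G^\#)]_\eps\big|_{r/4}\le C|G-G^\#(\tfrac\cdot\eps)|_r+C(\eps/r)^{1/2}m.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mu=r^{d/2}m$. Take $\eta\in C_c^\infty(B_{3r/4};[0,1])$ with $\eta=1$ on $B_{r/2}$ and $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$. Comparing $\eta$ with a constant on each cell gives
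\begin{equation}\label{comm}
\norm{\Pi_\eps(\eta\Phi)-\eta\Phi}\le C(\eps/r)\norm\Phi_{L^2(\Omega_r)}\qquad(\Phi\in\cH_\eps),
\end{equation}
and the field on the left is supported in $B_r$.

\emph{Step 1. The localized field.} Write $U=(\nabla u,\Lambda)$ and set
\[
T=\big((u-a(u))\otimes\nabla\eta,\,0\big),\qquad U^\eta=\Pi_\eps(\eta U+T).
\]
The first component of $\eta U+T$ is the gradient of $\eta(u-a(u))\in V$, so $U^\eta\in\cH_\eps$. By \eqref{poinc}, $\cN_r(T)\le C\mu$. Since $\mathcal Q$ annihilates constants, $\norm{\Pi_\eps T-T}\le C\eps\norm{\nabla T}$. Together with \eqref{comm}, this gives
\begin{equation}\label{Ueta}
\norm{U^\eta-\eta U-T}\le C(\eps/r)\mu.
\end{equation}

\emph{Step 2. The balanced force.} Let $\widehat\sigma$ be the extension of $\Sigma=\A_\eps U+G$ from Lemma~\ref{lem:ext}(i), and put $f_\eta=\widehat\sigma\nabla\eta$. Then $\norm{f_\eta}\le C\mu/r$. For $\Phi=(\nabla\varphi,M)\in\cH_\eps$, we use \eqref{comm} and $\int\widehat\sigma:\nabla(\eta\varphi)=0$ to obtain
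\begin{equation}\label{force}
\int\eta\Sigma\cdot\Phi=\int\widehat\sigma:\eta\nabla\varphi+O\big(\tfrac\eps r\mu\norm\Phi\big)=-\int f_\eta\cdot\varphi+O\big(\tfrac\eps r\mu\norm\Phi\big).
\end{equation}
The force is balanced: for every $\varphi\in V$,
\[
\int f_\eta\cdot a(\varphi)=\int\widehat\sigma:\nabla(\eta\,a(\varphi))=0.
\]
Thus $|\int f_\eta\cdot\varphi|\le C\mu\norm{\nabla\varphi}$ by \eqref{poinc}. Let $w\in V$ solve $\int\nabla w:\nabla\varphi=\int f_\eta\cdot\varphi$ for all $\varphi\in V$, and put $\Xi=(\nabla w,0)$. The energy estimate and the $H^2$ estimate for the Laplacian give $\cN_r(\Xi)\le C\mu$.

\emph{Step 3. Homogenization.} Set
\[
G^\eta=\eta G-\A_\eps T+\Xi,\qquad G^0(x,y)=\eta(x)G^\#(y)-\A(y)T(x)+\Xi(x).
\]
By \eqref{Ueta} and \eqref{force}, $|\int(\A_\eps U^\eta+G^\eta)\cdot\Phi|\le C(\eps/r)\mu\norm\Phi$ on $\cH_\eps$. With $\Theta=(U^\eta)_\cZ$, Lemma~\ref{lem:infsup} gives
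\[
\norm{U^\eta-\Theta-\cT_\eps G^\eta}\le C(\eps/r)\mu,\qquad\norm\Theta\le C\mu.
\]
Moreover $\cN_r(G^0)\le C\mu$. By \eqref{layer}, \eqref{eval} and the cell count,
\[
\norm{G^\eta-[G^0]_\eps}\le\norm{G-G^\#(\tfrac\cdot\eps)}_{L^2(\Omega_r)}+C(\eps/r)^{1/2}\mu.
\]
Put $\bar U=\cT_0\overline{G^0}+\Theta$. Then $\cN_r(\bar U)\le C\mu$. Since $\cS(\Theta,0)=\Theta$, Proposition~\ref{prop:twoscale} shows that
\[
\norm{U^\eta-[\cS(\bar U,G^0)]_\eps}\le C\norm{G-G^\#(\tfrac\cdot\eps)}_{L^2(\Omega_r)}+C(\eps/r)^{1/2}\mu.
\]

On $\Omega_{r/4}$ we have $U^\eta=U$. On $\Omega_{r/2}$ we have $G^0=G^\#+\Xi$, so by \eqref{constants}
\[
\cS(\bar U,G^0)=\cS(\bar U,G^\#),\qquad\overline{G^0}=\overline{G^\#}+\Xi.
\]
This proves \eqref{localerr}. Finally, $\int\nabla w:\nabla\varphi=0$ when $\varphi$ is supported in $B_{r/2}$, because $f_\eta$ vanishes there. Hence \eqref{localhom} holds with $E=\overline{G^\#}-(\overline{G^0})_\cZ$, and $|E|\le Cm$.
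\end{proof}

\subsection{Regularity of the homogenized approximation}

\begin{lemma}\label{lem:const}
If $\bar U\in\cH_0$ satisfies \eqref{localhom} and $r\le r_0$, then for every constant $\bar V\in\bar\EE$,
\[
r\norm{\nabla\bar U}_{L^\infty(\Omega_{r/16})}\le C|\bar U-\bar V|_{r/8}+Cr(|\bar V|+|E|).
\]
\end{lemma}

\begin{proof}
Write $\bar U-\bar V=(\nabla w,P)$. Then $\diver(\bar A\nabla w+P)=0$ in $\Omega_{r/2}$, and $\pi\nabla w$ is a constant of size at most $|\bar U-\bar V|_{r/8}$. At points whose distance to $\partial\Omega$ is at least $r/100$, the claim follows from (R) with $k=2$, $s=q$, after scaling.

Any other point of $\Omega_{r/16}$ lies in $B_{\rho/2}(x_1)$, where $x_1\in\partial\Omega$, $\rho=r/25$, and $B_\rho(x_1)\subset B_{r/8}$. Let $\gamma$ be the boundary datum on this ball:
\begin{align*}
\text{(T)}\quad&\gamma=(\bar A\nabla w+P)n=-(\bar\A\bar V+E)'n,\\
\text{(D)}\quad&\gamma_{ij}=n_i\partial_jw-n_j\partial_iw=n_j\bar V'e_i-n_i\bar V'e_j.
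\end{align*}
In both cases $\gamma$ is a linear function of $n$ with coefficients bounded by $C(|\bar V|+|E|)$. For a nonnegative bump function $\zeta$ at scale $\rho$ supported in $B_\rho(x_1)$, integration by parts gives
\[
\Big|\int_{\partial\Omega}\zeta\gamma\Big|\le C\int_\Omega|\nabla\zeta||\bar U-\bar V|.
\]
So a weighted mean of $\gamma$ is bounded by $C|\bar U-\bar V|_{r/8}$. The oscillation of $\gamma$, and its first two tangential derivatives scaled by $\rho$, are bounded by $C\rho(|\bar V|+|E|)$. We apply (R) again.
\end{proof}

\section{Lipschitz estimate for the linearized problem}\label{sec:lip}

For a field $G$ on $\Omega$, define the excess
\[
\cE(G;x_0,r)=\inf_{G^\#\in L^2(Y)}|G-G^\#(\tfrac\cdot\eps)|_r,
\]
where $G^\#$ is extended periodically. Let $\Omega^\eps=\Omega\setminus(\overline{D_\eps}\cup\partial K_\eps)$. We equip $X_\eps=L^\infty(\Omega)\cap W^{1,q}(\Omega^\eps)$ with the norm
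\[
\norm G_X=\norm G_{L^\infty}+\sup_{x_0}\,\eps^{1-d/q}\norm{\nabla G}_{L^q(\Omega^\eps\cap B_\eps(x_0))}+\sup_{x_0}\int_\eps^1\cE(G;x_0,r)\frac{dr}r,
\]
the suprema being over $\overline\Omega$. It is a Banach space.

\begin{theorem}\label{thm:linear}
For $0<\eps\le1$ and $G\in X_\eps$, we have $\norm{\cT_\eps G}_X\le C\norm G_X$.
\end{theorem}

\subsection{Large-scale estimate}

We fix $x_0$ and omit it from the notation. For $r\ge\kappa_1\eps$, \eqref{count} shows that the infimum defining $\cE(G;r)$ is attained by an orthogonal projection $G_r^\#$, and that $\norm{G_r^\#}_{L^2(Y)}\le C|G|_r$.

\begin{lemma}[One-step inequality]\label{lem:onestep}
Let $U\in\cH_\eps$ and $G\in L^\infty$ satisfy $\A_\eps U+G\perp\cH_\eps$. If $0<\theta\le1/32$ and $\kappa_1\eps/\theta\le r\le r_0$, then
\[
\cE(U;\theta r)\le C\theta\,\cE(U;r)+C_\theta\Big\{\cE(G;r)+\big((\eps/r)^{1/2}+r\big)\big(|U|_{3r}+\norm G_{L^\infty}\big)\Big\},
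\]
with $C$ independent of $\theta$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:local} with $G^\#=G_r^\#$. Then $m\le C(|U|_{3r}+\norm G_{L^\infty})$. Put
\[
U^0=\cS(\bar U,G^\#),\qquad\omega=\cE(G;r)+(\eps/r)^{1/2}m,\qquad\bar V=\cM U_r^\#,
\]
and note that $|\bar V|\le Cm$.

On a complete cell, $[\bar U]_\eps-\bar V$ is the projection onto $\bar\EE$ of the cell average of $[U^0]_\eps-U_r^\#(\cdot/\eps)$. The incomplete cells occupy a fraction at most $C\eps/r$ of $\Omega_{r/8}$. Hence \eqref{localerr} and \eqref{eval} give
\[
|\bar U-\bar V|_{r/8}\le C\cE(U;r)+C\omega.
\]
By Lemma~\ref{lem:const},
\begin{equation}\label{gradbar}
r\norm{\nabla\bar U}_{L^\infty(\Omega_{r/16})}\le C\big(\cE(U;r)+\omega+rm\big).
\end{equation}
In particular $|\bar U(x_0)|\le Cm$.

Now compare $U$ with the periodic field $U^\#=\cS(\bar U(x_0),G^\#)$. On a complete cell $\square$,
\[
[U^0]_\eps-U^\#(\tfrac\cdot\eps)=\cS\Big(\fint_\square\bar U-\bar U(x_0),0\Big)(\tfrac\cdot\eps).
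\]
Cells that meet $B_{\theta r}$ lie in $B_{2\theta r}\subset B_{r/16}$. Therefore
\[
|[U^0]_\eps-U^\#(\tfrac\cdot\eps)|_{\theta r}\le C\theta r\norm{\nabla\bar U}_{L^\infty(\Omega_{r/16})}+C_\theta(\eps/r)^{1/2}m.
\]
Combine this with \eqref{gradbar} and \eqref{localerr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Replacing $G$ by $G-G_\cZ$, we may assume that $U=\cT_\eps G$ satisfies $\A_\eps U+G\perp\cH_\eps$. We normalize $\norm G_X=1$, so $\norm U\le C$.

\emph{Step 1. Large scales.} Fix $\theta$ so that $C\theta\le1/2$ in Lemma~\ref{lem:onestep}. Let $\kappa\ge\kappa_1/\theta$ and $\rho\le r_0$ be chosen below, and suppose first that $\kappa\eps<\rho$. The number
\[
M=\sup_{x_0}\ \sup_{\kappa\eps\le r\le3\rho}|U|_r
\]
is finite. Integrate the one-step inequality over $(\kappa\eps,\rho)$ against $dr/r$. On $(\theta\rho,\rho)$ we have $\cE(U;r)\le C_\rho$, so absorption gives
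\begin{equation}\label{dini}
\int_{\kappa\eps}^\rho\cE(U;r)\frac{dr}r\le C_\rho+C(\kappa^{-1/2}+\rho)M.
\end{equation}
Here and below in this step, $C$ is independent of $\kappa$ and $\rho$.

We have $\cE(U;r)\le C\cE(U;s)$ for $r\le s\le2r$. Thus \eqref{count} gives, for $\kappa\eps\le r\le\rho/4$,
\[
\cE(U;r)+\norm{U_r^\#-U_{2r}^\#}_{L^2(Y)}\le C\cE(U;2r)\le C\int_{2r}^{4r}\cE(U;t)\frac{dt}t.
\]
Sum over the scales $2^jr$ until they exceed $\rho/4$. Since $|U|_r\le\cE(U;r)+C\norm{U_r^\#}_{L^2(Y)}$, we find from \eqref{dini} that
\[
M\le C_\rho+C(\kappa^{-1/2}+\rho)M.
\]
Fix $\kappa$ large and $\rho$ small. Then $M\le C$, and the left side of \eqref{dini} is bounded.

The remaining ranges $(\eps,\kappa\eps)$ and $(\rho,1)$ have bounded logarithmic length, and $|U|_r\le C$ on them. Consequently
\begin{equation}\label{large}
\sup_{x_0}\Big(\sup_{r\ge\eps}|U|_r+\int_\eps^1\cE(U;r)\frac{dr}r\Big)\le C.
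\end{equation}
If $\kappa\eps\ge\rho$, this follows directly from $\norm U\le C$.

\emph{Step 2. The microscopic scale.} On each rigid inclusion $U$ is constant, so it is bounded by \eqref{large}. After dilation by $1/\eps$, the interfaces and the exterior boundary are uniformly smooth and uniformly separated. Outside the rigid inclusions, $U$ solves the system of Section~\ref{sec:prelim}, with affine Dirichlet data of bounded gradient on their boundaries. Apply (R) with $k=1$, $s=q$ on patches of unit size. Together with \eqref{large} and Morrey's inequality, it bounds the first two terms of $\norm U_X$.
\end{proof}

\subsection{Products and compositions}

\begin{lemma}\label{lem:algebra}
The following estimates hold uniformly in $\eps$.
\begin{enumerate}
\item[\rm(i)] $\norm G_X\le C\norm G_{W^{1,q}(\Omega)}$.
\item[\rm(ii)] $\norm{G_1G_2}_X\le C\norm{G_1}_X\norm{G_2}_X$.
\item[\rm(iii)] Suppose that $\Psi(y,U)$ is given in each phase by a smooth function on $\T^d\times\{|U|\le\delta_0\}$, and $\Psi(y,0)=0$. Then $\norm{\Psi_\eps(\cdot,U)}_X\le C_\Psi\norm U_X$ whenever $\norm U_{L^\infty}\le\delta_0$.
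\end{enumerate}
Consequently, for $U_1,U_2$ in a fixed small ball of $X_\eps$,
\begin{equation}\label{quadratic}
\norm{N_\eps(U_1)-N_\eps(U_2)}_X\le C(\norm{U_1}_X+\norm{U_2}_X)\norm{U_1-U_2}_X.
\end{equation}
\end{lemma}

\begin{proof}
Morrey's inequality gives $\cE(G;r)\le Cr^{1-d/q}\norm G_{W^{1,q}}$, and (i) follows.

In the definition of $\cE(G;r)$ we may project $G^\#$ pointwise onto the ball of radius $\norm G_{L^\infty}$. Products and compositions of periodic fields are periodic, so
\begin{align*}
\cE(G_1G_2;r)&\le\norm{G_1}_{L^\infty}\cE(G_2;r)+\norm{G_2}_{L^\infty}\cE(G_1;r),\\
\cE(\Psi_\eps(\cdot,U);r)&\le C\cE(U;r)+C(\eps/r)^{1/2}\norm U_{L^\infty}.
\end{align*}
The last term accounts for the incomplete cells, and it is integrable against $dr/r$ on $(\eps,1)$ with a uniform bound. The other parts of the norm are handled by the product and chain rules, using $|\Psi|+|\nabla_y\Psi|\le C|U|$.

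For \eqref{quadratic}, write the difference as $\int_0^1D_UN_\eps(U_2+t(U_1-U_2))\,dt\,(U_1-U_2)$, and apply (ii) and (iii) with $\Psi=D_UN$.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlin}

In case (T), we set $b=0$ and regard $R\in\SO$ as a parameter. In case (D), we always take $R=\Id$. Solving a Neumann or Dirichlet problem for the Laplacian gives a matrix field $L$ with
\[
\ell(\varphi)=\int_\Omega L:\nabla\varphi\quad(\varphi\in V),\qquad\norm L_{W^{1,q}(\Omega)}\le Ch.
\]
On $\mathcal A$, the functionals $\ell(v)$ and $\int L:\nabla v$ differ by a constant. We decrease $h_0$ as needed.

We will use the following observation in the incompressible case. If $Z$ is small and $\cC(y,Z)=t\Id$, then $\det(\Id+Z)$ equals $1+dt$ for $y\notin D$ and $(1+2t)^{d/2}$ for $y\in D$. In either case,
\begin{equation}\label{sign}
\det(\Id+Z)-1\text{ has the same sign as }t.
\end{equation}

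\subsection{Construction of Lipschitz solutions}

We first make $b$ affine on the particles. Let $\zeta$ be a smooth function with compact support in the interior of $Y$ and equal to $1$ on $D$. Let $l_k$ be the first-order Taylor polynomial of $b$ at $\eps k$. Summing over complete cells, set
\[
b_\eps=b-\sum_k\zeta(x/\eps-k)(b-l_k),\qquad U_b=(\nabla b_\eps,0).
\]
By Morrey's inequality, $|\nabla(b_\eps-b)|\le C\eps(\fint_\square|\nabla^2b|^q)^{1/q}$ on each complete cell $\square$, and $\norm{\nabla^2b_\eps}_{L^q(\square)}\le C\norm{\nabla^2b}_{L^q(\square)}$. Hence $\norm{\nabla(b_\eps-b)}_X\le C\eps^{1-d/q}(1+|\log\eps|)h$, and
\begin{equation}\label{Ub}
\norm{U_b}_X\le Ch,\qquad\norm{\nabla(b_\eps-b)}\le C\eps h.
\end{equation}

\begin{proposition}\label{prop:fixed}
For $h\le h_0$ there is $U_{\eps,R}=(\nabla u_{\eps,R},\Lambda_{\eps,R})\in U_b+\cH_\eps^\circ$ such that
\begin{equation}\label{bounds}
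\norm{U_{\eps,R}}_X\le Ch,\qquad\norm{U_{\eps,R}-U_{\eps,R'}}_X\le Ch|R-R'|.
\end{equation}
It satisfies $\cC_\eps(\cdot,\nabla u_{\eps,R})=0$, and the stress $\sigma=D_Z\cL_\eps(\cdot,U_{\eps,R})$ satisfies
\begin{equation}\label{EL}
\int_\Omega(\sigma-R^TL):\nabla\varphi=0\quad\text{whenever }(\nabla\varphi,0)\in\cH_\eps^\circ.
\end{equation}
\end{proposition}

\begin{proof}
Consider the equation
\begin{equation}\label{fixed}
U=U_b+\cT_\eps\big(\A_\eps U_b+N_\eps(U)-(R^TL,0)\big).
\end{equation}
By Theorem~\ref{thm:linear}, Lemma~\ref{lem:algebra} and \eqref{Ub}, the right side is a contraction of a ball of radius $Ch$ in $X_\eps$. It depends on $R$ with Lipschitz constant $Ch$. This gives a solution $U=(\nabla u,\Lambda)$ satisfying \eqref{bounds}.

Equation \eqref{fixed} says that $D_U\cL_\eps(\cdot,U)-(R^TL,0)\perp\cH_\eps^\circ$. The first component is \eqref{EL}. The second says that the multiplier $\cC_\eps(\cdot,\nabla u)$ is orthogonal to all multipliers in $\cH_\eps^\circ$. So it vanishes, except possibly in the incompressible case (D), where it equals a constant $t\Id$. In that case $\int\det(\Id+\nabla u)=\int\det(\Id+\nabla b)=|\Omega|$, and \eqref{sign} forces $t=0$.
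\end{proof}

We fix the additive constant in $u_{\eps,R}$ so that $x+u_{\eps,R}\in\mathcal A$, and put
\[
v_{\eps,R}=R(x+u_{\eps,R}),\qquad e_\eps(R)=\cI_\eps(v_{\eps,R}).
\]
The function $e_\eps$ is finite and continuous.

\subsection{Global minimality}

Write $\mathrm d(\xi)=\dist(\Id+\xi,\SO)$ for $\xi\in\MM$. We use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. For a bounded connected Lipschitz domain $O$ and $w\in H^1(O;\R^d)$, there is $Q\in\SO$ with
\begin{equation}\label{FJM}
\int_O|\Id+\nabla w-Q|^2\le C_O\int_O\mathrm d(\nabla w)^2,
\end{equation}
and $C_O$ is invariant under dilations. In particular, a deformation of finite energy is affine on each rigid inclusion.

\begin{lemma}\label{lem:calib}
Let $U=(Z,\Lambda)$ satisfy $|U|\le\delta$ and $\cC(y,Z)=0$, and put $\sigma=D_Z\cL(y,U)$. If $\delta$ is small, then for every $\xi\in\MM$,
\begin{equation}\label{calib}
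W(y,\Id+Z+\xi)\ge W(y,\Id+Z)+\sigma:\xi+c\,\mathrm d(\xi)^2-C\delta^{1/2}|\xi|^2.
\end{equation}
The same holds for the matrix energy $W_0$ at every $y\in\T^d$.
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Note that $|\sigma|\le C\delta$ and $W(y,\Id+Z)\le C\delta^2$.

Suppose $|\xi|\ge\delta^{1/2}$. By (W2), which also holds on $D$, the left side is at least $\frac{c_0}2\mathrm d(\xi)^2-C\delta^2$. Since $\delta^2+\delta|\xi|\le2\delta^{1/2}|\xi|^2$, the claim follows.

Suppose $|\xi|\le\delta^{1/2}$. Then $\cC(y,Z+\xi)=0$, so the left side equals $\cL(y,Z+\xi,\Lambda)$. By Taylor's formula it is
\[
W(y,\Id+Z)+\sigma:\xi+\tfrac12A\xi:\xi+O(\delta^{1/2}|\xi|^2).
\]
The identity $\cC(y,Z+\xi)=\cC(y,Z)$ gives $|\pi_y\xi|\le C\delta^{1/2}|\xi|$. Applying \eqref{coerc} to $\xi-\pi_y\xi$, we get $A\xi:\xi\ge c|\sym\xi|^2-C\delta^{1/2}|\xi|^2$. Finally, $\mathrm d(\xi)\le|\sym\xi|+C|\xi|^2$.
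\end{proof}

\begin{proposition}\label{prop:min}
Let $h\le h_0$ and $v\in\mathcal A$. In case {\rm(T)}, let $R$ be a rotation closest to $\fint_\Omega\nabla v$. Then
\[
\cI_\eps(v)\ge e_\eps(R)+c\norm{\nabla v-\nabla v_{\eps,R}}^2.
\]
Hence the minimizers of $\cI_\eps$ are exactly the maps $v_{\eps,R}$ for which $R$ minimizes $e_\eps$.
\end{proposition}

\begin{proof}
We may assume that $\cI_\eps(v)<\infty$. Write $R^Tv=x+u+w$ with $u=u_{\eps,R}$. Then $w$ is affine on each rigid inclusion. In case (T), the matrix $F=R^T\fint\nabla v$ has $\Id$ as a closest rotation, so it is symmetric. The mean of $\nabla u$ is symmetric too. In both cases, therefore, $(\nabla w,0)\in\cH_\eps^\circ$. By frame indifference, \eqref{calib} and \eqref{EL},
\[
\cI_\eps(v)-e_\eps(R)\ge c\int_\Omega\mathrm d(\nabla w)^2-Ch^{1/2}\int_\Omega|\nabla w|^2.
\]
It remains to prove that $\int|\nabla w|^2\le C\int\mathrm d(\nabla w)^2$.

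Take $Q$ from \eqref{FJM}, and put $s^2=\fint|\Id+\nabla w-Q|^2$ and $S=\Id+\fint\nabla w$. Then $|S-Q|\le s$, and it suffices to show that $|Q-\Id|\le Cs$. In case (D) this is immediate, since $S=\Id$.

In case (T), $S$ is symmetric and $|S-F|\le Ch$. Since $|F-\Id|\le|F-Q|$, we have $|Q-\Id|\le2s+Ch$. If $s$ is below a fixed threshold, then $Q$ is close to $\Id$, and
\[
|Q-\Id|\le C|\skw Q|=C|\skw(Q-S)|\le Cs.
\]
Otherwise $|Q-\Id|\le2\sqrt d\le Cs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Existence, and uniqueness in case (D), follow from Proposition~\ref{prop:min} and the compactness of $\SO$. Let $v_\eps=R(x+u)$ be a minimizer, with $(\nabla u,\Lambda)=U_{\eps,R}$. Put $p_\eps=\frac1d\tr\Lambda$ outside $D_\eps$. Then \eqref{bounds} gives \eqref{mainlip} and the $W^{2,q}$ regularity. Distances inside $\Omega$ are comparable to Euclidean distances, so
\[
|v_\eps(x)-v_\eps(x')-R(x-x')|\le Ch|x-x'|.
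\]
Thus $v_\eps$ is bi-Lipschitz.

We claim that \eqref{EL} holds for every $\varphi\in V$ that is affine on the particles. In case (D) there is nothing to add. In case (T), comparing $v_\eps$ with its rotations gives
\begin{equation}\label{torque}
\int_\Omega R^TL:\Theta(\Id+\nabla u)=0\quad\text{for all skew }\Theta.
\end{equation}
Frame indifference of $\cL$ gives $\sigma:\Theta(\Id+\nabla u)=0$ pointwise. So \eqref{EL} holds for $\varphi=\Theta(x+u)$. The map $\Theta\mapsto\skw\fint\Theta(\Id+\nabla u)$ is close to the identity, so these fields span a complement of $\cH_\eps^\circ$ in $\cH_\eps$. This proves the claim.

For a test field $\varphi$ as in \eqref{equil}, apply the claim to $R^T\varphi$. The integral of $\sigma:\nabla(R^T\varphi)$ over the particles vanishes by the same pointwise identity. Outside them, $R\sigma=D_F\widetilde W_\eps(x,\nabla v_\eps)+p_\eps\cof\nabla v_\eps$. This gives \eqref{equil}.
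\end{proof}

\subsection{The single-cell formula}

Composition with $N$ is a smooth map near $0$ in the algebra $\mathcal B$. By \eqref{reg} and the implicit function theorem, the equation
\[
\cU=\cS(\bar U,N(\cdot,\cU))
\]
has a unique small solution $\cU(\bar U)\in\mathcal B$ for small $\bar U\in\bar\EE$. It depends smoothly on $\bar U$ and vanishes at $\bar U=0$. The function $\bar N(\bar U)=\overline{N(\cdot,\cU(\bar U))}$ is smooth and vanishes to second order at $0$. With $\bar\Sigma=\bar\A\bar U+\bar N(\bar U)$, identity \eqref{cellflux} reads
\begin{equation}\label{cellEL}
\av{D_U\cL(\cdot,\cU(\bar U))\cdot\Phi}=\bar\Sigma\cdot\cM\Phi\qquad(\Phi\in\cH_\#).
\end{equation}
Testing with multipliers shows that $\cC(\cdot,\cU')$ equals the constant $\bar\Sigma''\in\PP$. We call $\bar U=(Z,P)$ \emph{compatible} if this constant is zero. This is automatic in the compressible case. In the incompressible case, $\av{\det(\Id+\cU')}=\det(\Id+Z)$. By \eqref{sign}, $\tr\bar\Sigma''$ then has the sign of $\det(\Id+Z)-1$, and compatibility means $\det(\Id+Z)=1$.

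\begin{proposition}\label{prop:cell}
Let $\bar U=(Z,P)$ be compatible, with $|\bar U|\le\delta$ small. For every $k$, the inner infimum in \eqref{multicell} at $F=\Id+Z$ is attained exactly when $\nabla\psi=\cU(\bar U)'-Z$. Moreover, for all $\xi\in\MM$,
\begin{equation}\label{calibhom}
\Whom(\Id+Z+\xi)\ge\Whom(\Id+Z)+\bar\Sigma':\xi+c\,\mathrm d(\xi)^2-C\delta^{1/2}|\xi|^2.
\end{equation}
\end{proposition}

\begin{proof}
A competitor for $\Id+Z+\xi$ on $kY$ has gradient $\Id+\cU'+\xi+\nabla\psi$ with $\psi\in H^1_{\rm per}(kY)$. Assume that its energy is finite. Then $\psi$ is affine on each rigid inclusion. Let $\sigma=D_Z\cL(\cdot,\cU)$. Averaging $\psi$ over its integer translates and using \eqref{cellEL}, we obtain
\[
\fint_{kY}\sigma:(\xi+\nabla\psi)=\bar\Sigma':\xi.
\]
Since $\nabla\psi$ has zero mean, \eqref{FJM} on $kY$ gives
\[
\fint_{kY}\mathrm d(\xi+\nabla\psi)^2\ge c\,\mathrm d(\xi)^2+c\fint_{kY}|\nabla\psi|^2,
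\]
with $c$ independent of $k$. Integrating \eqref{calib}, we find for small $\delta$ that the mean energy of the competitor is at least
\[
\av{W(\cdot,\Id+\cU')}+\bar\Sigma':\xi+c\,\mathrm d(\xi)^2-C\delta^{1/2}|\xi|^2+c\fint_{kY}|\nabla\psi|^2.
\]
Taking $\xi=0$ proves the first assertion. Taking the infimum over $k$ and $\psi$ proves \eqref{calibhom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Near $\Id$, apply Proposition~\ref{prop:cell} with $\bar U=(F-\Id,0)$. Smoothness follows from that of $\cU$ and from $\Whom(F)=\av{\cL(\cdot,\cU(\bar U))}$. By (W1), $\Whom(RF)=\Whom(F)$ and $\chi(\cdot,RF)=R\chi(\cdot,F)$, which covers a neighborhood of $\SO$.
\end{proof}

\subsection{Convergence rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Step 1. The homogenized minimizers.} Put $\bar U_b=(\nabla b,0)$. By \eqref{reg}, the equation
\[
\bar U=\bar U_b+\cT_0\big(\bar\A\bar U_b+\bar N(\bar U)-(R^TL,0)\big)
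\]
is solved by contraction in the algebra $W^{1,q}(\Omega)$. The solution $\bar U=\bar U_R$ has norm at most $Ch$, and it is Lipschitz in $R$ with constant $Ch$. Write $\bar U_R'=\nabla u_{0,R}$ with $x+u_{0,R}\in\mathcal A$, and define $v_{0,R}$ and $e_0(R)$ as before.

We have $\bar\Sigma-(R^TL,0)\perp\cH_0^\circ$. So $\bar\Sigma''=0$, except possibly in the incompressible case (D), where it is constant in $x$. There its trace has the sign of $\det(\Id+\nabla u_{0,R})-1$, whose integral is zero. Thus $\bar U_R(x)$ is compatible for every $x$.

The proof of Proposition~\ref{prop:min} now applies to $\cI_0$, with \eqref{calibhom} in place of \eqref{calib} and $\bar\Sigma'$ in place of $\sigma$. Hence the minimizers of $\cI_0$ are the maps $v_{0,R}$ for which $R$ minimizes $e_0$.

\emph{Step 2. Comparison for fixed $R$.} Set
\[
U^0(x,\cdot)=\cU(\bar U(x)),\qquad G^0=\A\bar U_b+N(\cdot,U^0)-(R^TL,0).
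\]
By \eqref{constants}, $\cT_0\overline{G^0}=\bar U-\bar U_b$ and $\cS(\bar U-\bar U_b,G^0)=U^0-\bar U_b$. Both $U^0$ and $G^0$ are bounded by $Ch$ and are Lipschitz functions of $(\bar U,\nabla b,L)$, uniformly in $y$. So \eqref{eval} applies to them.

Let $U=U_{\eps,R}$ and $\widetilde U(x)=U^0(x,x/\eps)$. Apply Proposition~\ref{prop:twoscale} with $r=1$ to \eqref{fixed}, and use \eqref{Ub}. This gives
\[
\norm{U-\widetilde U}\le C\norm{N_\eps(U)-N_\eps(\widetilde U)}+Ch\eps^{1/2}\le Ch\norm{U-\widetilde U}+Ch\eps^{1/2}.
\]
For small $h$ we conclude that
\begin{equation}\label{fixedR}
\norm{U-\widetilde U}\le Ch\eps^{1/2}.
\end{equation}
By Proposition~\ref{prop:cell}, $(U^0)'=\nabla u_{0,R}+\nabla_y\psi$ with $\psi(x,y)=\chi(y,\Id+\nabla u_{0,R}(x))$. Lemma~\ref{lem:divcurl}(i), \eqref{eval} and Poincar\'e's inequality then give
\begin{equation}\label{disp}
\norm{u_{\eps,R}-u_{0,R}-\psi^\eps}_{H^1(\Omega)}\le Ch\eps^{1/2},\qquad\norm{\psi^\eps}\le Ch\eps.
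\end{equation}
Estimates \eqref{fixedR} and \eqref{disp} prove \eqref{mainrate} for the pair $v_{\eps,R}$, $v_{0,R}$. In particular they prove it in case (D).

\emph{Step 3. The energies.} For $\eps\in[0,1]$ define
\[
\Gamma_\eps(R)=\int_\Omega L(\Id+\nabla u_{\eps,R})^T,
\]
so that $\int L:\nabla v_{\eps,R}=R:\Gamma_\eps(R)$. Using \eqref{disp} and integrating by parts in the term with $\psi^\eps\in H^1_0$, we get
\begin{equation}\label{Gamma}
|\Gamma_\eps(R)-\Gamma_0(R)|\le Ch^2\eps^{1/2}.
\end{equation}
For $|U|\le Ch$, the Lagrangian is bounded by $Ch^2$ and has Lipschitz constant $Ch$. So \eqref{fixedR} and \eqref{eval} yield
\[
\int_\Omega\cL_\eps(\cdot,U)=\int_\Omega[\cL(\cdot,U^0)]_\eps+O(h^2\eps^{1/2})=\int_\Omega\Whom(\nabla v_{0,R})+O(h^2\eps^{1/2}).
\]
Hence $\sup_R|e_\eps(R)-e_0(R)|\le Ch^2\eps^{1/2}$, which gives the estimate for the minima. If $R_\eps$ minimizes $e_\eps$ and $R_\eps\to R$ along a subsequence, then $R$ minimizes $e_0$, and $v_{\eps,R_\eps}\to v_{0,R}$ in $L^2$ by \eqref{disp}. This proves the assertion on cluster points.

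\emph{Step 4. Selection of the rotation in case {\rm(T)}.} Assume \eqref{nondeg}, and put $\bar L=\int_\Omega L$, so that $\ell(Rx)=\bar L:R$. For $\eps\in[0,1]$ we have $e_\eps(R)=-\bar L:R+O(h^2)$. So every minimizer $R_\eps$ of $e_\eps$ satisfies $|R_\eps-R_*|^2\le Ch/\nu$. Identity \eqref{torque}, which also holds for $\eps=0$, gives
\begin{equation}\label{stat}
\skw\big(R_\eps^T\Gamma_\eps(R_\eps)\big)=0.
\end{equation}

The map $R\mapsto\skw(R^T\bar L)$ represents the gradient of $\bar L:R$ on $\SO$. By \eqref{nondeg}, its derivative at $R_*$ has an inverse of norm at most $C/(\nu h)$. Its second derivatives are $O(h)$. Thus, within distance $c\nu$ of $R_*$,
\[
|\skw((R-R')^T\bar L)|\ge c\nu h|R-R'|.
\]
The function $\Gamma_\eps(R)-\bar L$ is bounded by $Ch^2$ and has Lipschitz constant $Ch^2$ in $R$. Let $R$ minimize $e_\eps$ and let $R'$ minimize $e_{\eps'}$. Subtracting the two identities \eqref{stat}, we obtain for $h\le h_0(\nu)$
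\[
c\nu h|R-R'|\le Ch^2|R-R'|+|\Gamma_\eps(R')-\Gamma_{\eps'}(R')|.
\]
Taking $\eps'=\eps$ proves uniqueness for every $\eps\in[0,1]$. Taking $\eps'=0$ and using \eqref{Gamma} gives $|R_\eps-R_0|\le C_\nu h\eps^{1/2}$.

The maps $v_{0,R}$ and $\nabla v_{0,R}+\nabla_y\chi(\cdot/\eps,\nabla v_{0,R})$ are Lipschitz in $R$ with values in $L^\infty(\Omega)$, uniformly in $\eps$. Therefore \eqref{mainrate} follows from Step 2 with $R=R_\eps$.
\end{proof}

\end{document}
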